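# Soliton-like collisions in one-dimensional cross-diffusion systems: a proof for predator-prey pursuit and evasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a predator-prey model with pursuit and evasion show "quasisolitons": dissipative pulses that pass through each other and reflect from walls. We prove that such waves exist in this model, with its nonlinear taxis and Holling type III kinetics, for an open set of parameters. The pulses are asymptotically stable. After a head-on collision, in which they overlap completely, they recover their shape and speed exponentially fast. We obtain the propagation velocity, and show that without taxis the same kinetics supports no waves of comparable amplitude. Pursuit alone is sufficient for quasisoliton interaction, and so is evasion alone. The results also hold for the FitzHugh–Nagumo system with linear cross-diffusion, at every excitation threshold $0<a<1/2$.

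## 1. Introduction.

A population wave keeps its shape through a balance of growth and loss, and two such waves usually destroy each other when they meet. Tsyganov, Brindley, Holden and Biktashev [1,2] discovered that taxis can change this outcome. They considered prey $P$ and predators $Z$ obeying

$$
\begin{aligned}
P_t&=\beta P(1-P)-Z\varphi(P)+DP_{xx}+h_-(PZ_x)_x,\\
Z_t&=\gamma Z\varphi(P)-wZ+DZ_{xx}-h_+(ZP_x)_x,
\end{aligned}
\qquad \varphi(P)=\frac{P^2}{P^2+\nu^2}. \tag{1}
$$

The kinetics is that of Truscott and Brindley [3], and $h_+$ and $h_-$ measure pursuit and evasion. The simulations in [2] show pulses that survive collisions and reflect from impermeable boundaries, even when the kinetics admits no purely diffusive waves. In the range explored there, reflection needed both taxis terms.

Later work has mapped these regimes numerically for linear cross-diffusion [4]. Single waves have been constructed for piecewise linear kinetics [5,6], and exact fronts for special polynomial kinetics [7]. Tao and Winkler [8] developed a theory of global weak solutions for pursuit-evasion systems. Closest to the mechanism used below are the elastic excitable media of Cartwright, Hernández-García and Piro [9], and the transition from annihilation to wave crossing described by Argentina, Coullet and Krinsky [10].

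The rigorous theory of interacting dissipative pulses mainly concerns pulses that are far apart. It covers slow pulses that repel near a bifurcation [11], and the stages before [12] and after [13] a collision. Passage through a full collision has been proved for counter-propagating waves in the conservative Fermi–Pasta–Ulam lattice by Hoffman and Wayne [14]. We know of no earlier proof that (1) has stable pulses, or that pulses of (1) or its FitzHugh–Nagumo analogue survive a collision.

Here we prove both statements. We split the solution into right- and left-going components, as in the theory of long waves [14,15]. For strong taxis each component obeys a nonlocal one-way equation. We show that this equation has a stable pulse, and that a collision is too brief to push either component out of its basin of attraction.

## 2. Details of the model and the main result

### 2.1 Scaling

We work near the cusp $\nu^2=1/27$, $P=1/3$ of the prey nullcline. For $0<a<1/2$ and small $\delta>0$, put

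$$
P_0=\frac{1-(1+a)\delta}{3},\quad \nu^2=P_0(P_0+a\delta)(P_0+\delta),\quad w=\gamma\varphi_0,\quad Z_0=\frac{\beta P_0(1-P_0)}{\varphi_0},
$$

where $\varphi_0=\varphi(P_0)$. We also write $\varphi_0'=\varphi'(P_0)$. Then $(P_0,Z_0)$ is an equilibrium. With $P=P_0+\delta u$, the prey kinetics is exactly

$$
\varphi(P)\left[\beta\delta^3F(u)/P-(Z-Z_0)\right],\qquad F(u)=u(u-a)(1-u).
$$

Let $\sigma=\beta\varphi_0\delta^2/(2P_0)$ and $Z=Z_0+\sigma\delta v/\varphi_0$. Measure time in units of $1/\sigma$ and length in units of $\sqrt{D/\sigma}$. System (1) becomes

$$
\begin{aligned}
u_t&=u_{xx}+\frac{\varphi(P)}{\varphi_0}\Big(\frac{2P_0}{P}F(u)-v\Big)+h_1\Big(\frac{P}{P_0}v_x\Big)_x,\\
v_t&=v_{xx}+m^2\frac{Z}{Z_0}\,\frac{\varphi(P)-\varphi_0}{\delta\varphi_0'}-h_2\Big(\frac{Z}{Z_0}u_x\Big)_x,
\end{aligned}\tag{2}
$$

with

$$
m^2=\frac{\gamma Z_0\varphi_0\varphi_0'}{\sigma^2},\qquad h_1=\frac{h_-\sigma P_0}{D\varphi_0},\qquad h_2=\frac{h_+Z_0\varphi_0}{D\sigma}.
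$$

We regard $a,\delta,m,h_1,h_2$ as the independent parameters. System (2) is smooth in $\delta$. At $\delta=0$ it is the FitzHugh–Nagumo system with linear cross-diffusion,

$$
u_t=u_{xx}+2F(u)-v+h_1v_{xx},\qquad v_t=v_{xx}+m^2u-h_2u_{xx}. \tag{3}
$$

### 2.2 Right- and left-going components

Write $F(u)=-au+N(u)$ and $c^2=h_2+m^2h_1$. For $m>a$, define the odd Fourier multiplier

$$
\omega(k)=\operatorname{sign}(k)\sqrt{m^2-a^2+c^2k^2+h_1h_2k^4}.
$$

Set $z=-v+h_1v_{xx}-au$. Then (3) reads

$$
u_t=u_{xx}-au+z+2N(u),\qquad z_t=z_{xx}-az-\omega^2u-2aN(u).
$$

The real functions $u_\pm=\frac12(u\pm i\omega^{-1}z)$ therefore satisfy $u=u_++u_-$ and

$$
\partial_tu_\pm=(\partial_x^2-a\mp i\omega)u_\pm+(1\mp ia/\omega)N(u_++u_-)+Q_\pm. \tag{4}
$$

Here $Q=0$ for (3). For (2), $Q$ collects the remaining terms, which carry a factor $\delta$ and are at least quadratic.

We describe a state by $W=(u_+,u_-)\in X^j=H^j(\mathbb R)^2$. Equivalently, $(u,v)\in H^j\times H^{j+\iota}$, where $\iota=0$ if $h_1h_2>0$, $\iota=-1$ if $h_1=0$, and $\iota=1$ if $h_2=0$. Unmarked norms are those of $X^2$ or $H^2$. Solutions are taken in

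$$
\mathcal Y=C([0,T];X^2)\cap L^2(0,T;X^3)
$$

on each finite time interval.

### 2.3 The main result

Given a pulse $\Phi(x-Vt)$, let $\check\Phi$ be its mirror image, obtained by $x\mapsto-x$ in $(u,v)$. For positions $\mathbf p=(p,q)$ write

$$
\Sigma(\mathbf p)=\Phi(\cdot-p)+\check\Phi(\cdot-q),\qquad \mathbf p^t=(p+Vt,\;q-Vt).
$$

The profile $U$ and the number $s$ in the theorem are those of Lemma 1 below. They depend only on $a$ and $\varepsilon$.

**Theorem.** *Fix $0<a<1/2$ and a sufficiently small $\varepsilon>0$. There are $\rho_0,C>0$ such that for every $\eta>0$ there is $c_0$ with the following property. Suppose $h_1,h_2\ge0$,*

$$
c\ge c_0,\qquad m^2=2\varepsilon c,\qquad h_1h_2\le c/c_0, \tag{5}
$$

*and let $\delta\ge0$ be sufficiently small, depending on these parameters. Then (2) has the following properties.*

1. ***Stable pulses.*** *There is a travelling pulse $\Phi(x-Vt)$, exponentially localized in $(u,v)$, with*
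$$|V-c-s|\le\eta,\qquad \|\Phi-(U,0)\|_{X^4}\le\eta.$$
*Every solution starting within $\rho_0$ of $\Phi$ converges exponentially to a translate of this pulse.*

2. ***Penetration.*** *Let $\mathbf p\in\mathbb R^2$ be arbitrary and let $\rho=\|W(0)-\Sigma(\mathbf p)\|\le\rho_0$. The solution is global, and there are positions $\mathbf p(t)$ with*
$$\|W(t)-\Sigma(\mathbf p(t))\|\le C(\rho+\eta),\qquad |\mathbf p(t)-\mathbf p^t|\le C_*\qquad(t\ge0),$$
*where $C_*$ is independent of $\mathbf p$ and $W(0)$. For some $\mathbf p_\infty$, the norm $\|W(t)-\Sigma(\mathbf p_\infty^t)\|$ tends to zero exponentially as $t\to\infty$.*

3. ***Reflection.*** *There are a number $\theta$ and a solution defined for all $t\in\mathbb R$, with $(u,v)$ even in $x$, such that*
$$\|W(t)-\Sigma(Vt,-Vt)\|\to0\quad(t\to-\infty),$$
$$\|W(t)-\Sigma(Vt+\theta,-Vt-\theta)\|\to0\quad(t\to+\infty),$$
*both exponentially.*

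4. ***Necessity of taxis.*** *If $h_1,h_2$ are replaced by zero, with $a,m,\delta$ unchanged, then zero is the only bounded solution on $\mathbb R\times\mathbb R$ with $|u|\le2$.*

*If $h_1h_2>0$, these conclusions persist under small changes of all parameters.*

For $p\ll q$, part 2 describes a head-on collision from an arbitrarily large distance. The solution in part 3, restricted to $x<0$, is a pulse reflecting from a no-flux wall at $x=0$.

Conditions (5) allow pursuit alone ($h_1=0$, $h_2=c^2$) and evasion alone ($h_2=0$, $h_1=c/2\varepsilon$). For $\delta>0$ the change of parameters in Section 2.1 has a continuous inverse. The theorem therefore covers an open set of the seven parameters of (1). The densities remain positive because $(u,v)$ is bounded and $\delta$ is small.

## 3. The one-way equation

We say "in the limit" for any sequence of parameters with $a,\varepsilon$ fixed, $m^2=2\varepsilon c$, $c\to\infty$ and $h_1h_2/c\to0$. In the limit,

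$$
\inf_k|\omega(k)|\to\infty,\qquad \omega(k)-ck\to\varepsilon/k\ \text{ locally uniformly in }k\ne0. \tag{6}
$$

This suggests that a right-going wave, viewed in the frame of speed $c$, obeys

$$
u_t=u_{xx}+F(u)+\varepsilon\partial_x^{-1}u. \tag{7}
$$

We study (7) here and justify the reduction in Section 4.

### 3.1 The pulse

A wave $U(\xi)$ of (7), with $\xi=x-st$, satisfies

$$
U''+sU'+F(U)=Y,\qquad Y'=-\varepsilon U. \tag{8}
$$

These are the travelling-wave equations of the classical FitzHugh–Nagumo system with recovery rate $\varepsilon s$.

At $\varepsilon=0$ and $s=s_0=(1-2a)/\sqrt2$ there is a front $U_f=(1+e^{\xi/\sqrt2})^{-1}$ with $Y=0$. The cubic is symmetric about $\bar u=(1+a)/3$, so there is also a back $U_b=2\bar u-U_f$ with $Y=2F(\bar u)>0$. Note that $F'(U_b)=F'(U_f)$.

Read from right to left, the singular loop consists of the front, the branch $Y=F(U)$ from $U=1$ to $2\bar u$, the back, and the branch from $2\bar u-1$ to $0$. On both branches $F'\le-a$.

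**Lemma 1** (the classical fast pulse [16–18]). *For small $\varepsilon>0$, system (8) has an exponentially decaying homoclinic solution, for some $s=s(\varepsilon)$. As $\varepsilon\to0$, $s\to s_0$ and the orbit converges to the singular loop, which it traverses once.*

We recall the construction in our parametrization. The two branches persist as slow manifolds of saddle type [19]. Follow the one-dimensional stable manifold of the origin backwards in $\xi$. Since $\int e^{s_0\xi}U_f'^2\ne0$, it crosses the incoming manifold of the right branch transversally at some $s$ near $s_0$. For $s$ on one side of this value, it follows the right branch and then leaves towards smaller $U$, exponentially close to the outgoing manifold. The exit level $Y$ is continuous in $s$ and sweeps an interval around $2F(\bar u)$. Since $\int e^{s_0\xi}U_b'\ne0$, the outgoing manifold crosses the incoming manifold of the left branch transversally near that level. By the intermediate value theorem, for some $s$ the orbit lies in the latter manifold, and so returns to the origin.

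We use the following consequences, with constants independent of $\varepsilon$.

- There are points $\xi_b<\xi_f$, with $\xi_f-\xi_b\ge1/(C\varepsilon)$, such that $U(\xi_f+\cdot)\to U_f$ and $U(\xi_b+\cdot)\to U_b$ in $C^2_{\rm loc}$.
- $U$ and $U'$ are bounded, and $F'(U)\le-a/2$ outside two windows of fixed width around $\xi_b$ and $\xi_f$.
- For any fixed $\mu<1/\sqrt2$, we have $|U'|\le Ce^{-\mu(\xi-\xi_f)}$ for $\xi\ge\xi_f$. This holds because the stable exponent at the origin tends to $-1/\sqrt2$, while the other two are positive.

### 3.2 Stability of the pulse

The linearization of (7) about the pulse is

$$
\mathcal L=L_\infty+G,\qquad L_\infty=\partial^2+s\partial-a+\varepsilon\partial^{-1},\qquad G=N'(U).
$$

This is not the FitzHugh–Nagumo eigenvalue problem, so the theorems of Jones [20] and Yanagida [21] do not apply. As in their work, the decisive point is the sign of a small eigenvalue associated with the back.

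**Lemma 2.** *For small $\varepsilon$ there are $C,\kappa>0$ and a bounded functional $\ell$ on $H^2$, with $\ell(U')=1$, such that*

$$
\|e^{t\mathcal L}\psi-\ell(\psi)U'\|\le Ce^{-\kappa t}\|\psi\|\qquad(t\ge0).
$$

*Proof.* **Reduction to eigenvalues.** The symbol of $L_\infty$ has real part $-k^2-a$. Thus $e^{tL_\infty}$ is smoothing and has norm $e^{-at}$. Since $G$ decays, Duhamel's formula shows that $e^{t\mathcal L}-e^{tL_\infty}$ is compact. Hence the spectrum in $\operatorname{Re}\lambda\ge-a/2$ consists of finitely many eigenvalues of finite multiplicity, and the semigroup decays exponentially on the complementary spectral subspace [22, §V.3]. It suffices to show that the only eigenvalue with $\operatorname{Re}\lambda\ge0$ is the translation eigenvalue $0$, and that it is algebraically simple.

**A weighted space.** The spatial exponents $r$ of the eigenvalue equation at infinity solve

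$$
r^2+sr-a+\varepsilon/r=\lambda.
$$

For $-s\le\operatorname{Re}r\le0$, the left side has real part at most $-a$. So eigenfunctions with $\operatorname{Re}\lambda\ge0$ are $O(e^{-s\xi})$ at $+\infty$, together with their derivatives. The same holds for any solution of $\mathcal L\psi=U'$.

These functions therefore lie in $\mathcal H=L^2(e^{s\xi}d\xi)$, whose norm and inner product we use for the rest of this proof. On them $\mathcal L$ acts as

$$
A=M+\varepsilon J,\qquad M=\partial^2+s\partial+F'(U),\qquad J\psi=-\int_\xi^\infty\psi .
$$

In $\mathcal H$ the operator $M$ is self-adjoint, and $\|J\|=2/s$. We shall prove that

$$
\operatorname{Re}\langle A\psi,\psi\rangle<0\quad\text{for all nonzero }\psi\perp U'\text{ in the domain of }M. \tag{9}
$$

This is enough. Another eigenvalue with $\operatorname{Re}\lambda\ge0$, or a multiple eigenvalue at zero, would give a nonzero $\psi\perp U'$ with $(A-\lambda)\psi\in\operatorname{span}U'$. Then $\operatorname{Re}\langle A\psi,\psi\rangle=\operatorname{Re}\lambda\,\|\psi\|^2\ge0$.

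**The back.** Put $\xi_b=0$. Fix $\mu\in(s_0,1/\sqrt2)$ with $\mu^2-s_0\mu<a/2$, and a small $\mu'>0$. Differentiating (8) gives $MU'=-\varepsilon U$. The maximum principle between the two windows yields

$$
|U'|\le C\big(\varepsilon+e^{-\mu\xi}+e^{-\mu'(\xi_f-\xi)}\big)\qquad(0\le\xi\le\xi_f).
$$

Let $R=\mu^{-1}\log(1/\varepsilon)$. Using the equation once more, we get $|U'|+|U''|\le Ce^{-\mu\xi}$ on $[0,R+1]$. Note also that $\varepsilon e^{sR}=\varepsilon^{1-s/\mu}\to0$.

Let $\chi$ be a smooth cutoff of fixed shape, equal to $1$ for $\xi\le R$ and to $0$ for $\xi\ge R+1$. For $B=\chi U'$ we have

$$
MB=[M,\chi]U'-\varepsilon\chi U,\qquad AB=[M,\chi]U'+\varepsilon\int_\xi^\infty\chi'U .
$$

The commutator is $O(\varepsilon)$ and is supported in $[R,R+1]$. Hence $\|MB\|^2=O(\varepsilon^2e^{sR})=o(\varepsilon)$, and the commutator contributes $o(\varepsilon)$ to $\langle AB,B\rangle$. The integral $\int_\xi^\infty\chi'U$ is bounded and tends to $-2\bar u$ at each fixed $\xi$. Since $\mu>s_0$, dominated convergence gives

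$$
\varepsilon^{-1}\langle AB,B\rangle\to-2\bar u\int e^{s_0\xi}U_b'\,d\xi<0 .
$$

Let $e_f$ and $e_b$ be the unit vectors in the directions of $U'$ and $B$. The norm $\|B\|$ has a positive limit, while $\|U'\|\ge C^{-1}e^{s\xi_f/2}$. Thus, for some $\kappa_1>0$,

$$
\langle Ae_b,e_b\rangle\le-\kappa_1\varepsilon,\qquad \|Me_b\|^2=o(\varepsilon),\qquad |\langle e_b,e_f\rangle|^2=o(\varepsilon). \tag{10}
$$

**The remaining directions.** There is $\kappa_2>0$ such that, for all small $\varepsilon$,

$$
\langle Mr,r\rangle\le-\kappa_2\|r\|^2+\kappa_2^{-1}\big(|\langle r,e_f\rangle|^2+|\langle r,e_b\rangle|^2\big). \tag{11}
$$

To prove this, conjugate by $e^{s\xi/2}$. Then $-M$ becomes $-\partial^2+s^2/4-F'(U)$ on $L^2$, with potential at least $a/2$ outside the windows. At both windows the local limit is $H_0=-\partial^2+s_0^2/4-F'(U_f)$. Its ground state $e_0\propto e^{s_0\xi/2}U_f'$ has eigenvalue zero, followed by a spectral gap $\kappa_0>0$. By the decay bounds above, the recentred $e_f$ and $e_b$ converge in $L^2$ to $\pm e_0$.

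If (11) failed, there would be $\varepsilon_n\to0$ and unit vectors $r_n$ with both projections tending to zero and $\liminf\langle Mr_n,r_n\rangle\ge0$. These vectors are bounded in $H^1$. Along a subsequence they have weak limits $r_f,r_b\perp e_0$ at the two windows. Put $\alpha=\|r_f\|_{L^2}^2+\|r_b\|_{L^2}^2\le1$. Lower semicontinuity on expanding windows gives

$$
\liminf\langle-Mr_n,r_n\rangle\ge\kappa_0\alpha+\tfrac a2(1-\alpha)>0,
$$

a contradiction.

Finally, write $\psi\perp e_f$ as $\psi=be_b+r$ with $r\perp e_b$. Then $|\langle r,e_f\rangle|^2=o(\varepsilon)|b|^2$. By (10) and (11),

$$
\operatorname{Re}\langle A\psi,\psi\rangle\le-(\kappa_1-o(1))\varepsilon|b|^2-(\kappa_2-o(1))\|r\|^2+o(\sqrt\varepsilon)\,|b|\,\|r\| .
$$

This proves (9). ∎

From now on $a$ and $\varepsilon$ are fixed.

## 4. Case I: linear cross-diffusion, $\delta=0$

We now follow the solution over a fixed time interval $[0,T]$, which may contain a collision. The positions $p,q$ may vary arbitrarily along the limiting sequence, so all estimates are uniform in them.

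Put $V_0=c+s$ and view each component in its own frame:

$$
y_+(\xi,t)=u_+(p+V_0t+\xi,t),\qquad y_-(\xi,t)=u_-(q-V_0t-\xi,t).
$$

With $(R_ty)(\xi)=y(q-p-2V_0t-\xi)$, equations (4) become

$$
\partial_ty_\pm=Ly_\pm+(1-ia/\omega)N(y_\pm+R_ty_\mp), \tag{12}
$$

where $L$ has symbol $-k^2-a-i(\omega-V_0k)$.

By (6), $a/\omega\to0$ in operator norm. Also, $e^{tL}$ and its adjoint converge strongly to $e^{tL_\infty}$ and its adjoint, uniformly on $[0,T]$. Uniformly in the parameters,

$$
\|e^{tL}\|\le e^{-at},\qquad \|e^{tL}\|_{H^2\to H^{5/2}}\le Ct^{-1/4}.
$$

### 4.1 Fast passage

**Lemma 3.** *In the limit, the following hold.*

*(a) For fixed $g\in L^1(0,T;H^2)$,*

$$\sup_{t\le T}\Big\|\int_0^te^{(t-\tau)L}R_\tau g(\tau)\,d\tau\Big\|\to0 .$$

*(b) For a fixed Schwartz function $G$,*

$$\sup_{\|\psi\|\le1}\int_0^T\|(R_tG)\,e^{tL}\psi\|\,dt\to0 .$$

*Proof.* (a) By density we may take $g$ constant on an interval and zero elsewhere. In Fourier variables the integrand depends on $\tau$ through $e^{-(t-\tau)(k^2+a)}e^{i\tau(\omega+V_0k)}$. Its integral is at most $2/|\omega+V_0k|\le2/\inf|\omega|$ in modulus, and this tends to zero.

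(b) This is a local smoothing estimate, which we prove by the usual $TT^*$ argument. By the Leibniz rule it suffices to work in $L^2$. Let $K_t=(R_tG)e^{tL}$. For $t\neq\tau$, the operator $K_tK_\tau^*$ has kernel

$$(R_tG)(\xi)\,\Gamma(\xi-\xi')\,(R_\tau G)(\xi').$$

The Fourier transform of $\Gamma$ converges in $L^1$. So $\Gamma$ converges uniformly to a function that vanishes at infinity. The two copies of $G$ are a distance $2V_0|t-\tau|\to\infty$ apart, so the Hilbert–Schmidt norm of $K_tK_\tau^*$ tends to zero. Its operator norm is at most $\|G\|_\infty^2$. Dominated convergence gives $\iint\|K_tK_\tau^*\|^2\,dt\,d\tau\to0$. Hence $\psi\mapsto K_t\psi$ tends to zero in norm as a map into $L^2(0,T;L^2)$. ∎

### 4.2 Two pulses over a fixed time interval

Let $S^t$ be the flow of (3). Define

$$
\Sigma_0(\mathbf p)=\big(U(\cdot-p),\,U(q-\cdot)\big),\qquad
\ell_{\mathbf p}W=\big(-\ell(u_+(p+\cdot)),\ \ell(u_-(q-\cdot))\big),
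$$

and $\mathbf p_0^t=(p+V_0t,\,q-V_0t)$.

**Lemma 4.** *There are $C_1,\kappa>0$, independent of $T$, such that in the limit, uniformly in $\mathbf p$,*

$$
\sup_{t\le T}\|S^t\Sigma_0(\mathbf p)-\Sigma_0(\mathbf p_0^t)\|=o(1), \tag{13}
$$

$$
\|\mathrm DS^T(\Sigma_0(\mathbf p))-\mathrm D\Sigma_0(\mathbf p_0^T)\,\ell_{\mathbf p}\|\le C_1e^{-\kappa T}+o(1). \tag{14}
$$

*Proof.* Insert $y_\pm=U$ into the Duhamel form of (12). The norm $\|U\,R_tU\|$ is an integrable function of the separation, which changes at the rate $2V_0$. Therefore

$$N(U+R_tU)=N(U)+R_tN(U)+o(1)\quad\text{in }L^1(0,T;H^2).$$

The term $R_tN(U)$ contributes $o(1)$, by Lemma 3(a). Since $L_\infty U+N(U)=0$ and the semigroups converge strongly, the whole residual is $o(1)$. Gronwall's inequality in the algebra $H^2$ gives (13).

For (14), take any sequence of initial perturbations of norm one. The solutions $\psi_\pm$ of the linearized equations are uniformly bounded on $[0,T]$. By (13), the coefficient $N'(y_\pm+R_ty_\mp)$ equals $G+R_tG+o(1)$ in $L^1(0,T;H^2)$. Thus, up to $o(1)$ in that space, the forcing of $\psi_\pm$ is

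$$
G\psi_\pm+R_t(G\psi_\mp)+(R_tG)\psi_\pm+R_t\big((R_tG)\psi_\mp\big). \tag{15}
$$

Apply Lemma 3(b) to the initial data and under the Duhamel integral for $\psi_\pm$. This shows that the last two terms of (15) tend to zero in $L^1(0,T;H^2)$.

Pass to a subsequence along which the initial data converge weakly in $H^2$ and the forcing converges weakly in $L^2(0,T;H^2)$. Strong convergence of the adjoint semigroups gives $\psi_\pm(t)\rightharpoonup\psi_\pm^\infty(t)$ for every $t$. For each $t>0$ the sequence is bounded in $H^{5/2}$, so $G\psi_\pm(t)$ converges strongly in $H^2$. By dominated convergence, $G\psi_\pm\to G\psi_\pm^\infty$ in $L^1(0,T;H^2)$.

Lemma 3(a) now removes the second term of (15), leaving

$$
\psi_\pm(t)=e^{tL}\psi_\pm(0)+\int_0^te^{(t-\tau)L_\infty}G\psi^\infty_\pm(\tau)\,d\tau+o(1).
$$

Taking weak limits shows that $\psi^\infty_\pm(t)=e^{t\mathcal L}\psi^\infty_\pm(0)$. Consequently,

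$$
\psi_\pm(T)=e^{T\mathcal L}\psi_\pm^\infty(0)+e^{TL}\psi_\pm(0)-e^{TL_\infty}\psi^\infty_\pm(0)+o(1).
$$

The second and third terms each have norm at most $e^{-aT}$, and $\ell(\psi_\pm(0))\to\ell(\psi_\pm^\infty(0))$. Lemma 2 gives (14). ∎

Fix $T$ with $C_1e^{-\kappa T}\le1/8$. By Gronwall's inequality, the maps $S^t$, $t\le T$, are defined on a $\rho_1$-neighbourhood of $\Sigma_0(\mathbb R^2)$, with first and second derivatives bounded by a constant $K$. Here $\rho_1$ and $K$ are independent of $c,h_1,h_2$.

## 5. Case II: nonlinear taxis, $\delta\ge0$

For fixed $m,h_1,h_2$, the perturbation $Q$ in (4) defines maps

$$
X^4\to X^2,\qquad \mathcal Y\to L^2(0,T;X^1),
$$

whose $C^2$ norms on bounded sets are $O(\delta)$. Indeed, its only terms with derivatives are multiples of $h_1(uv_x)_x$ and $h_2(vu_x)_x$. The bounds follow from the algebra property of $H^j$, $j\ge1$, in each of the three cases for $\iota$.

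The energy estimate for the linear part of (4) maps data in $X^2$ and forcing in $L^2(0,T;X^1)$ boundedly into $\mathcal Y$. The Duhamel equation, linearized about any of the solutions at the end of Section 4, is uniformly invertible on $\mathcal Y$ by Gronwall's inequality.

The implicit function theorem therefore gives the flow $S_\delta^t$ of (2) on the $\rho_1$-neighbourhood. As $\delta\to0$, it converges to $S^t$ in $C^2$, uniformly on that neighbourhood and for $t\le T$. The solution is also Lipschitz in a small added forcing in $L^2(0,T;X^1)$.

When $h_1h_2>0$, small changes of $a,m,h_1,h_2$ can be included in $Q$ with the same mapping properties. This gives the persistence assertion of the theorem.

### 5.1 Propagation velocity of taxis waves

A wave of speed $V=c+s'$ solves

$$
u_\pm=\mathcal K_\pm\big[(1\mp ia/\omega)N(u_++u_-)+Q_\pm\big],\qquad
\mathcal K_\pm=\frac1{k^2+a+i(\pm\omega-Vk)} .
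$$

In the limit, uniformly in $k$ and together with the derivatives in $s'$,

$$
\mathcal K_-\to0,\qquad \mathcal K_+\to\mathcal K=\frac1{k^2+a+i(\varepsilon/k-s'k)} .
$$

The first statement follows from $|\omega+Vk|\ge|\omega|$. For the second, use (6) on compact sets of $k\ne0$. Both multipliers are small for large $|k|$. They are also small near $k=0$, because

$$\liminf\ \inf_{0<|k|\le k_0}|\omega-ck|\ge\varepsilon/k_0 .$$

Add the phase condition $\ell(u_+-U)=0$. For $\delta=0$, the equations converge in $C^1$ on bounded subsets of $X^4\times\mathbb R$ to

$$
u_+=\mathcal KN(u_++u_-),\qquad u_-=0,\qquad \ell(u_+-U)=0 .
$$

This system has the solution $(u_+,u_-,s')=(U,0,s)$. Its linearization there is Fredholm of index zero, since $\mathcal KG$ is compact. A kernel element $(\psi,0,b)$ satisfies $\mathcal L\psi+bU'=0$ and $\ell(\psi)=0$, so it vanishes by Lemma 2.

The implicit function theorem, applied first for large $c$ and then for small $\delta$, gives $\Phi$ and $V$ with the estimates in part 1.

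In the variables $(u,v)$ the profile solves a four-dimensional ordinary differential equation. Its origin is hyperbolic, because the denominators of $\mathcal K_\pm$ have no real zeros. So the profile and all its derivatives decay exponentially.

In the original units of (1), the velocity is

$$
\sqrt{Z_0\,\big(\varphi_0h_++\gamma P_0\varphi_0'h_-\big)}\;+\;\big(s+O(\eta)\big)\sqrt{D\sigma}, \tag{16}
$$

where $s\to(1-2a)/\sqrt2$ as $\varepsilon\to0$. Taxis sets the leading term, and diffusion supplies a correction. A failure of the law $V\propto\sqrt D$ was also seen numerically in [2].

### 5.2 Quasisoliton interaction of pulses

Below, $C_*$ and $\kappa_*$ denote positive constants that may depend on all parameters but not on $\mathbf p$. Define the interaction error

$$
I(\mathbf p)=\sup_{t\le T}\|S_\delta^t\Sigma(\mathbf p)-\Sigma(\mathbf p^t)\| .
$$

By Lemma 4 and Section 5.1, we can make $\sup I$ as small as we wish by taking $c_0$ large and then $\delta$ small. In the same way we obtain

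$$
\|\mathrm DS_\delta^T(\Sigma(\mathbf p))-\mathrm D\Sigma(\mathbf p^T)\ell_{\mathbf p}\|\le\tfrac14 . \tag{17}
$$

The sum $\Sigma(\mathbf p^t)$ of two exact pulses satisfies (2) up to terms bounded by products of the two profiles and their derivatives. Exponential localization and Lipschitz dependence on the forcing give

$$
I(\mathbf p)\le C_*e^{-\kappa_*|p-q|}. \tag{18}
$$

**Proof of part 2.** Write $W(jT)=\Sigma(\mathbf p_j)+r_j$, starting from the given positions, and define recursively

$$
\mathbf p_{j+1}=\mathbf p_j^T+\ell_{\mathbf p_j}r_j .
$$

The second derivatives of $S^T_\delta$ are bounded by $K+1$. Those of $\Sigma$ are uniformly bounded, because $\Phi$ is bounded in $X^4$. Taylor's formula and (17) yield

$$
\|r_{j+1}\|\le I(\mathbf p_j)+\tfrac14\|r_j\|+C\|r_j\|^2 ,
$$

with $C$ depending only on $a$ and $\varepsilon$. Choose $\rho_0<\rho_1/2$ with $C\rho_0\le1/4$. Then arrange that $\sup I\le\min(\eta,\rho_0/2)$. By induction, $\|r_j\|\le\rho_0$ for all $j$, the solution is global, and

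$$
\|r_j\|\le2^{-j}\|r_0\|+\sum_{i<j}2^{\,i+1-j}I(\mathbf p_i)\le2^{-j}\rho+2\eta . \tag{19}
$$

The separation $d_j=p_j-q_j$ increases at each step by at least $2VT-C\rho_0\ge1$. By (18), $\sum_jI(\mathbf p_j)\le C_*$, whatever the initial separation. Hence $\sum_j\|r_j\|\le C_*$, which bounds the total displacement of the positions from free motion.

Since $d_j\to+\infty$ at least linearly, (18) and (19) also show that $r_j\to0$ exponentially. So $\mathbf p_j-jVT(1,-1)$ converges exponentially to a limit $\mathbf p_\infty$. Between the times $jT$ and $(j+1)T$ we have

$$
\|W(jT+t)-\Sigma(\mathbf p_j^t)\|\le(K+1)\|r_j\|+I(\mathbf p_j).
$$

This proves part 2.

**Stability in part 1.** Delete the second pulse throughout. In Lemma 4 the reference solution becomes $(y_+,y_-)=(U,0)$, some terms of (15) are absent, and only the first component of $\ell_{\mathbf p}$ is used. The interaction error is now zero, so $\|r_j\|\le2^{-j}\|r_0\|$, and the position converges as before.

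**Proof of part 3.** Let $W_n$ start at time $-nT$ from $\Sigma(-nVT,nVT)$. Its components $(u,v)$ are even, by uniqueness. As long as $d_j\le0$, estimates (18) and (19) with zero initial remainder give

$$\sum_{i\le j}\|r_i\|\le C_*e^{-\kappa_*|d_j|}.$$

The positions stay within $C_*$ of $(Vt,-Vt)$. Therefore, uniformly in $n$,

$$
\|W_n(t)-\Sigma(Vt,-Vt)\|\le C_*e^{\kappa_*t}\qquad(-nT\le t\le0). \tag{20}
$$

On each finite interval, $W_n$ is bounded in $\mathcal Y$ and $\partial_tW_n$ is bounded in $L^2(X^1)$. A subsequence converges weakly in these spaces, with $(u,v)$ converging locally uniformly. The limit is an even solution for all $t\in\mathbb R$. It satisfies (20) by weak lower semicontinuity.

At a sufficiently negative time this solution meets the hypothesis of part 2, which gives its behaviour as $t\to+\infty$. Evenness forces $\mathbf p_\infty=(\theta,-\theta)$.

### 5.3 Absence of purely diffusive waves

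We prove part 4. Set $h_1=h_2=0$, $\omega_0=\sqrt{m^2-a^2}$ and $\Psi=u+iz/\omega_0$. For $|u|\le2$,

$$
\Psi_t=\Psi_{xx}-(a+i\omega_0)\Psi+2(1-ia/\omega_0)N(u)+O(\delta|\Psi|),
$$

where the constant in the last term depends on $m$. For a bounded solution, Duhamel's formula from $t=-\infty$ gives $|\Psi|\le K_1$. The constant $K_1$ is independent of $m$, provided $m$ is large and $\delta$ is then small.

The mean of $2uN(u)$ over a circle $|\Psi|=\text{const}$ is $-\frac34|\Psi|^4$. So there is a real polynomial $\Theta$ in $\operatorname{Re}\Psi$ and $\operatorname{Im}\Psi$, with terms of degrees three and four, whose derivative with respect to $\arg\Psi$ is $2uN(u)+\frac34|\Psi|^4$.

For large $m$, the function $H=\frac12|\Psi|^2+\Theta/\omega_0$ is convex on $|\Psi|\le K_1$ and equals $(\frac12+O(1/\omega_0))|\Psi|^2$ there. Hence

$$
H_t-H_{xx}\le-a|\Psi|^2-\tfrac34|\Psi|^4+\big(O(1/\omega_0)+O(\delta)\big)|\Psi|^2\le-aH .
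$$

The maximum principle, applied from arbitrarily early times, gives $H\equiv0$. The argument is locally uniform in the parameters. This completes the proof of the theorem. ∎

## 6. Mechanism of quasisoliton interaction

In [2], reflection was related to the Schrödinger equation formed by the two taxis terms together. The waves found here have a different origin. Eliminating $v$ from (3), and writing $\mathcal D=\partial_t-\partial_x^2$, gives

$$
\mathcal D^2u-2\mathcal DF(u)+m^2u-c^2u_{xx}+h_1h_2u_{xxxx}=0 .
$$

This is a wave equation with nonlinear damping, of the kind met in elastic excitable media [9]. The squared speed $c^2=h_2+m^2h_1$ has two contributions: pursuit coupled with the loss of prey to predators, and evasion coupled with the growth of predators on prey. Either one produces right- and left-going waves.

The kinetics selects the shape of each wave through (7), over times independent of $c$. Two pulses overlap only for a time proportional to $1/c$. They therefore leave the collision almost unchanged, and the stability of each pulse removes the remaining distortion.

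**Conclusions.** We have proved that the pursuit-evasion model (1) has stable taxis pulses which pass through each other and reflect from impermeable boundaries, with exact recovery of shape and speed. This holds on an open set of parameters, and also when only one of the two taxis terms is present. Thus the need for both terms, observed in [2], is not a general property of the model.

The theorem requires $D>0$ and strong taxis dominated by one of the two terms. For (1), it also requires $\nu^2$ close to $1/27$. Its thresholds are not explicit, and it does not cover the values simulated in [2], where $\nu=0.07$. The oscillatory fronts, the wave splitting and the case $D=0$ reported there are not treated here.

## References

1. M. A. Tsyganov, J. Brindley, A. V. Holden, V. N. Biktashev, Phys. Rev. Lett. **91**, 218102 (2003).
2. M. A. Tsyganov, J. Brindley, A. V. Holden, V. N. Biktashev, *Soliton-like phenomena in one-dimensional cross-diffusion systems: a predator-prey pursuit and evasion example*, arXiv:nlin/0406013 (2004).
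3. J. E. Truscott, J. Brindley, Bull. Math. Biol. **56**, 981 (1994).
4. M. A. Tsyganov, V. N. Biktashev, Phys. Rev. E **90**, 062912 (2014).
5. V. N. Biktashev, M. A. Tsyganov, Proc. R. Soc. A **461**, 3711 (2005).
6. E. P. Zemskov, M. A. Tsyganov, W. Horsthemke, Phys. Rev. E **95**, 012203 (2017).
7. A. Aldurayhim, V. N. Biktashev, *Exact propagating wave solutions in reaction cross-diffusion system*, arXiv:2004.07962 (2020).
8. Y. Tao, M. Winkler, SIAM J. Math. Anal. **54**, 4806 (2022).
9. J. H. E. Cartwright, E. Hernández-García, O. Piro, Phys. Rev. Lett. **79**, 527 (1997).
10. M. Argentina, P. Coullet, V. Krinsky, J. Theor. Biol. **205**, 47 (2000).
11. S.-I. Ei, M. Mimura, M. Nagayama, Physica D **165**, 176 (2002).
12. A. Scheel, J. D. Wright, J. Differential Equations **245**, 59 (2008).
13. J. D. Wright, J. Dynam. Differential Equations **21**, 315 (2009).
14. A. Hoffman, C. E. Wayne, *Counterpropagating two-soliton solutions in the FPU lattice*, arXiv:0806.1637 (2008).
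15. G. Schneider, C. E. Wayne, Comm. Pure Appl. Math. **53**, 1475 (2000).
16. S. P. Hastings, Quart. J. Math. **27**, 123 (1976).
17. G. A. Carpenter, J. Differential Equations **23**, 335 (1977).
18. C. K. R. T. Jones, N. Kopell, R. Langer, in *Patterns and Dynamics in Reactive Media* (Springer, 1991), p. 101.
19. N. Fenichel, J. Differential Equations **31**, 53 (1979).
20. C. K. R. T. Jones, Trans. Amer. Math. Soc. **286**, 431 (1984).
21. E. Yanagida, J. Math. Biol. **22**, 81 (1985).
22. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000).
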